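# Twin peaks without localization: exact dynamics of back-scattering in a non-diffracting 2D photonic disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the multiple scattering of a plane wave in a weak non-diffracting speckle, for transverse momenta close to the radius of the writing ring. The Born approximation fails there at leading order, however weak the disorder, because a collective mode screens the scattering. We obtain the angular distribution of the scattered light to all orders in the product of disorder strength and propagation length. At fixed length and increasing disorder, its asymmetry first inverts and then disappears, leaving twin peaks of unbounded contrast whose shape we give in closed form. When the ring is sampled by many beams, the whole probe follows this sequence and ends equally shared between two opposite momenta. Localized states play no role. In this disorder, inversion, resymmetrization and twin peaks at finite length therefore do not establish Anderson localization.

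***Introduction.*** A wave launched with momentum $\mathbf k_0$ in a disordered medium develops a coherent back-scattering (CBS) peak at $-\mathbf k_0$, of ideal contrast 1 [1]. Anderson localization (AL) adds a coherent forward scattering (CFS) peak at $+\mathbf k_0$, and the two become twins at long times [2]. The resulting symmetry of the momentum distribution has been proposed as a signature of AL [3], and CFS has since been detected in kicked rotors (see [4] for an account).

In optics, transverse CBS was studied in potentials written by non-diffracting speckles, whose spectrum lies on a ring [5, 6]. Armijo and Allio [5] increased the disorder strength at fixed crystal length. They saw the backward peak overtake the forward one, after which the distribution became symmetric again. They attributed this last step to the onset of AL, on the basis of simulations and a comparison of time scales.

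Analytical treatments of scattering in speckles rely on Born-type approximations and on ladder and crossed diagrams [7–9]. For a potential *linear* in a ring-supported random field, Kim and Heller found sharp Bragg scattering [10]. A classical echo that mimics CBS is also known [11]. To our knowledge, the potential of Ref. [5], which depends on the *intensity* of such a field, has not been solved beyond low orders.

In this Letter, we solve this problem for a linear isotropic response at weak disorder, near the momentum at which those experiments operate. We give the exact angular distribution (Theorem 1), its closed form for strong multiple scattering (Theorem 2), and the dynamics of the whole beam for a sampled ring (Theorem 3). Together they show that the sequence reported in Ref. [5] can occur with no localization.

***Our model.*** We measure transverse lengths in units of the inverse ring radius $\sigma_R$. The propagation distance plays the role of a time $t$, and

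$$
i\partial_t\psi=-\tfrac12\nabla^2\psi+\lambda\,(|\mathcal E|^2-1)\,\psi ,\qquad 
\mathcal E(\mathbf r)=\int e^{i\mathbf u_\alpha\cdot\mathbf r}\,dW(\alpha). \tag{1}
$$

Here $\mathbf u_\alpha$ is the unit vector at angle $\alpha$, and $W$ is a complex Gaussian white noise of variance $d\alpha/2\pi$. In the notation of Ref. [5], $|\lambda|=V_R/E_\sigma$, and a focusing disorder has $\lambda<0$. The probe has momentum $\mathbf k_0=(1+\omega)\mathbf u_0$. We set

$$\tau=\lambda t,\qquad \Delta=\omega t .$$

All angular integrals in norms and averages use the measure $d\alpha/2\pi$.

By a plane wave we mean the limit $L\to\infty$ of normalized beams $L^{-1}\phi(\mathbf r/L)e^{i\mathbf k_0\cdot\mathbf r}$, with $\phi$ smooth and compactly supported. The potential grows at most logarithmically, so the Hamiltonian is almost surely essentially self-adjoint [12].

Our proofs use trial solutions $\Psi$ equal to $e^{i\mathbf k_0\cdot\mathbf r}$ times a stationary random field, with norm $\|\Psi\|^2=\mathbb E|\Psi(\mathbf r)|^2$. The envelope $\phi$ changes their residual in Eq. (1) only by $O(1/L)$. By unitarity, the error $\|\psi-\Psi\|$ is thus at most the time integral of the norm of the residual. We drop the phase $e^{-ik_0^2t/2}$.

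One scattering event takes $\mathbf k_0$ to $\mathbf k_0+\mathbf u_\alpha-\mathbf u_\beta$ and changes the kinetic energy by

$$
\varepsilon=\varepsilon_0+\omega(\cos\alpha-\cos\beta),\qquad 
\varepsilon_0=4\sin\frac{\beta-\alpha}{2}\,\sin\frac\beta2\,\cos\frac\alpha2 . \tag{2}
$$

At $\omega=0$, the only elastic events are $\alpha=\beta$, $\beta=0$ and $\alpha=\pi$. This rigidity of four-wave relations on a circle is classical [13]. Its consequence here is that scattering into *every* direction involves the same writing amplitudes, those at $\pm\mathbf u_0$. Successive events then add coherently.

***Exact solution on the continuous ring.*** Let $\Pi$ denote the average over $\theta$, and define

$$
F(U,\theta)=-i\tau\int_0^1 ds\;e^{is\Delta}\big[e^{-is(h+\tau\Pi)}1\big](\theta),\qquad h=\Delta\cos\theta+U\sin\theta . \tag{3}
$$

We also write $q=\sqrt{\Delta^2+U^2}$ and $y=h-\Delta=[U-\Delta\tan(\theta/2)]\sin\theta$.

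**Theorem 1.** *Fix $\tau\ne0$ and $\Delta$, and let $t\to\infty$. The total scattered fraction is $O(\ln t/t)$. For any closed interval $I$ of directions that avoids $0$ and $\pi$, the fraction scattered into $I$ is $\int_I n(\theta)\,d\theta+o(1/t)$, with*

$$
n(\theta)=\frac{1}{2\pi^2t}\int_{-\infty}^{\infty}|F(U,\theta)|^2\,dU . \tag{4}
$$

*The ratio of $n(\theta)$ to the Born value $\lambda^2t/(\pi|\sin\theta|)$ tends to 1 when $\tau\to0$. At any $\tau$, it also tends to 1 when $\theta\to0$ or $\theta\to\pi$.*

The scattered light thus always has two singular peaks of equal strength, while the probe itself remains ballistic up to a vanishing fraction.

*Proof.* Constants $C$ depend only on bounds for $|\tau|$ and $|\Delta|$.

*(a) Expansion.* We expand $\psi$ in Wick products of $m$ pairs $dW(\alpha)\,d\overline W(\beta)$ [14]. This is the analogue of the co-moving frame of polaron theory [15]. Different $m$ are orthogonal. A term with symmetric kernel $f_m$ has norm $m!\,\|f_m\|$ and carries momentum $\mathbf k_0+\sum_i(\mathbf u_{\alpha_i}-\mathbf u_{\beta_i})$.

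By Wick's theorem, multiplication by $|\mathcal E|^2-1$ is $A^++A^0+A^-$. The operator $A^+$ adds a pair with constant kernel, $A^-$ is its adjoint, and $A^0$ is the sum of the averages over each angular variable. All three are bounded on $m\le2$. For $m=1$, one has $A^0=\Pi_\alpha+\Pi_\beta$ and $A^-f=\langle f\rangle$, the full average.

Let $g$, $g^\alpha$ and $g^\beta$ vanish initially and solve

$$
i\dot g=\varepsilon g+\lambda,\qquad i\dot g^{\alpha}=(\varepsilon+\lambda\Pi_\alpha)g^{\alpha}+\lambda,\qquad i\dot g^{\beta}=(\varepsilon+\lambda\Pi_\beta)g^{\beta}+\lambda .
$$

Put $\delta^\alpha=g^\alpha-g$, $\delta^\beta=g^\beta-g$ and $f=g+\delta^\alpha+\delta^\beta$. Then

$$
i\dot f=(\varepsilon+\lambda A^0)f+\lambda-\lambda(\Pi_\beta\delta^\alpha+\Pi_\alpha\delta^\beta). \tag{5}
$$

The map $(\alpha,\beta)\mapsto(\beta+\pi,\alpha+\pi)$ preserves the final momentum and exchanges $\delta^\alpha$ with $\delta^\beta$. It is therefore enough to estimate $\delta^\alpha$.

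*(b) One pair.* The three zero lines of $\varepsilon_0$ cross transversally and only two at a time. Hence the set $|\varepsilon_0|\le x$ has area at most $Cx\ln(2/x)$ for $x\le1$. Since $|g|\le C/(1+t|\varepsilon_0|)$, at all times up to $t$ we have

$$\|g\|^2\le C\,\frac{\ln t}{t},\qquad \langle|g|\rangle\le C\,\frac{\ln^2t}{t}.$$

Now fix $\beta\in[-\pi,\pi]$ and let $\mathbf Q=\mathbf k_0-\mathbf u_\beta$, so that $Q\ge|\beta|/C$. Then $\varepsilon=\mathbf Q\cdot\mathbf u_\alpha-\nu$, with $\nu=(k_0^2-1-Q^2)/2$. The function $D(s)=\Pi_\alpha e^{-is(\mathbf Q\cdot\mathbf u_\alpha+\lambda\Pi_\alpha)}1$ obeys $|D|\le1$ and

$$D(s)=J_0(Qs)-i\lambda\int_0^sJ_0\big(Q(s-s')\big)D(s')\,ds' .$$

With $|J_0(x)|\le C(1+x)^{-1/2}$, this gives for $s\le t$

$$
|D(s)|\le \frac{C}{\sqrt{1+Qs}},\qquad 
|\Pi_\alpha g^\alpha(s)|\le|\lambda|\int_0^t|D|\le\frac{C|\tau|}{\sqrt{1+Qt}} . \tag{6}
$$

Next, $\delta^\alpha(s)=-i\lambda\int_0^se^{-i(s-s')\varepsilon}\,\Pi_\alpha g^\alpha(s')\,ds'$. Squaring and averaging over $\alpha$ produces one more factor $J_0$, so that

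$$
\Pi_\alpha|\delta^\alpha|^2\le C(1+t|\beta|)^{-3/2}. \tag{7}
$$

Integrating Eq. (7), and then its square root, over $\beta$ gives $\|\delta^\alpha\|^2\le C/t$ and $\|\Pi_\beta\delta^\alpha\|\le Ct^{-3/4}$. Consequently $\|f\|^2\le C\ln t/t$ and $|\langle f\rangle|\le Ct^{-3/4}$.

*(c) Two pairs.* Let $\psi_1$ be the one-pair term with kernel $f$. Let $\psi_2$ be the two-pair term generated from the source $\lambda A^+\psi_1$ by the kinetic energy alone. Symmetrization does not increase the norm of a kernel, so we may estimate the unsymmetrized one.

In $\|\psi_2\|^2$, the average over the new pair produces the factor

$$\Big|\Big\langle e^{-is|\mathbf P+\mathbf u_{\alpha'}-\mathbf u_{\beta'}|^2/2}\Big\rangle\Big|\le\Pi_{\beta'}\big|J_0(s|\mathbf P-\mathbf u_{\beta'}|)\big|\le C|s|^{-1/2}.$$

This holds uniformly in the intermediate momentum $\mathbf P$, because $|\mathbf P-\mathbf u_{\beta'}|^{-1/2}$ is uniformly integrable. Hence

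$$\|\psi_2\|^2\le C\lambda^2t^{3/2}\sup\|f\|^2\le Ct^{-3/2}\ln t .$$

By Eq. (5), the residual of the trial solution $1+\psi_1+\psi_2$ is

$$-\lambda\big[\langle f\rangle+\Pi_\beta\delta^\alpha+\Pi_\alpha\delta^\beta+(A^++A^0+A^-)\psi_2\big].$$

Since $|\lambda|t\le C$, we conclude that

$$
\|\psi-(1+\psi_1)\|\le Ct^{-3/4}\sqrt{\ln t}=o(t^{-1/2}). \tag{8}
$$

This proves the bound on the scattered fraction. It also allows us to compute the weight in $I$ from $|f|^2$.

*(d) The limit.* The pairs $(\alpha,\beta)$ that scatter into $I$ stay away from the diagonal and from the point $(\pi,0)$. On this set, $|\varepsilon_0|$ is bounded below by a multiple of the distance to the lines $\beta=0$ and $\alpha=\pi$.

Consider the strips $|\beta|\le M/t$ and $|\alpha-\pi|\le M/t$, which do not overlap on this set for large $t$. Outside them, $g$ has weight $O(1/Mt)$. By Eq. (7), each of $\delta^\alpha,\delta^\beta$ has weight $O(M^{-1/2}/t)$ outside its own strip.

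In the first strip, set $\beta=-U/t$. Then $t\mathbf Q\to(\Delta,U)$ and $t\nu\to\Delta$, the final direction tends to $\alpha$, and $g^\alpha\to F(U,\alpha)$ in $L^2$. The second strip contributes equally, by the symmetry noted in (a). Letting $M\to\infty$ gives Eq. (4).

*(e) The Born limits.* Equation (3) is equivalent to

$$F=-i\tau\int_0^1e^{-i(1-s)y}\,[1+\mu(s)]\,ds,$$

where $\mu(s)$ is the angular average of the solution at the scaled time $s$. The term 1 is the Born amplitude, and its square integrates over $U$ to $2\pi\tau^2/|\sin\theta|$.

By Eq. (6), both $\mu$ and its total variation are at most $C|\tau|(1+q)^{-1/2}$. After an integration by parts, the other term is at most $C\tau^2(1+q)^{-1/2}(1+|y|)^{-1}$. Its square integrates to at most $C\tau^4(1-\ln|\sin\theta|)$, which is negligible in each stated limit. ∎

***Dynamics of the asymmetry.*** The operator $h+\tau\Pi$ is a rank-one model of Friedrichs type, the same one that describes zero sound [16]. This allows us to evaluate Eq. (4) when multiple scattering is strong.

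**Theorem 2.** *Fix $\theta\neq0,\pi$. As $|\tau|\to\infty$, uniformly in $\Delta$, the distribution (4) equals $1+o(1)$ times*

$$
\boxed{\;\frac{\lambda^2t}{\pi|\sin\theta|}\,\frac{\omega^2\tan^2(\theta/2)}{\omega^2\tan^2(\theta/2)+\lambda^2}
+\frac{|\lambda|}{2\pi}\left[\frac1{1-|\cos\theta|}+\frac{3}{2(1+|\cos\theta|)^2}\right].\;} \tag{9}
$$

The first term is a screened golden rule. It reduces to the Born value for $|\omega|\gg|\lambda|$ and vanishes at $\omega=0$.

The second term is linear in $|\lambda|$, independent of $t$, and exactly symmetric under $\mathbf k\to-\mathbf k$. At resonance, the scattered light therefore freezes into twin peaks, as one would expect of a localized wave. At a small angle $\varphi$ from either peak, this term exceeds its value at $\theta=\pi/2$ by a factor $\simeq4/(5\varphi^2)$. The contrast is thus not limited to 1.

Now take the protocol of Ref. [5], in which $t$ and $k_0$ are fixed and the disorder increases. For $0<\theta<\pi/2$ and large $|\Delta|$, Theorems 1 and 2 give

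$$
\frac{n(\pi-\theta)}{n(\theta)}\longrightarrow
\begin{cases}
1, & \tau\to0,\\[2pt]
\cot^4(\theta/2)>1, & |\Delta|\ll|\tau|\ll\Delta^2,\\[2pt]
1, & |\tau|\gg\Delta^2 .
\end{cases} \tag{10}
$$

The asymmetry of the scattered light inverts by a factor that can be arbitrarily large, and then disappears.

*Proof of Theorem 2.* Reversing the signs of $\tau$, $\Delta$ and $U$ conjugates $F$, so we take $\tau>0$. Constants now depend only on $\theta$.

*(a) Contour formula.* Let $R(z)=\sqrt{z^2-q^2}\sim z$. Since $\Pi(z-h)^{-1}=1/R$, we have

$$(z-h-\tau\Pi)^{-1}1=\frac{S(z)}{z-h},\qquad S=\frac{R}{R-\tau}.$$

It follows that

$$F=\frac{\tau}{2\pi i}\oint\frac{e^{-i(z-\Delta)}\,S(z)}{(z-\Delta)(z-h)}\,dz .$$

The contour encloses the cut $[-q,q]$ and the collective pole $z_*=\sqrt{q^2+\tau^2}$.

We push the contour to $-i\infty$, continuing $S$ through the cut. What remains are the two rays $z=\pm q-iu$ with $u>0$. No new pole appears, since $R=\tau$ requires $z^2=z_*^2$. Define

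$$p_0=|\Delta\tan\tfrac\theta2|,\quad p_1=|U|,\quad p_2=|U\cos\theta-\Delta\sin\theta|,\qquad S_j=\frac{ip_j}{ip_j-\tau}.$$

Then $p_1^2=q^2-\Delta^2$, $p_2^2=q^2-h^2$, and $p_1^2+p_2^2\ge q^2/C$. The residues give

$$
F=\tau\,\frac{e^{-iy}S_2-S_1}{y}+F_*+F_e,\qquad 
F_*=\frac{\tau^3e^{-i(z_*-\Delta)}}{z_*(z_*-\Delta)(z_*-h)}, \tag{11}
$$

where $F_e$ is the integral along the rays. Coinciding singularities are handled by continuity.

*(b) A uniform bound.* Set $F_0=\tau S_0(e^{-iy}-1)/y$. We claim that, for large $\tau$,

$$
|F-F_0|\le \frac{C\tau}{\sqrt{U^2+\tau^2}} . \tag{12}
$$

The first term of Eq. (11) differs from $F_0$ by

$$\frac{\tau}{y}\Big[e^{-iy}(S_2-S_1)+(e^{-iy}-1)(S_1-S_0)\Big].$$

The three $p_j$ coincide at $y=0$, so $|p_j-p_1|\le C|y|$. Moreover $|S_j-S_1|\le|p_j-p_1|/\sqrt{U^2+\tau^2}$. This difference therefore obeys the bound (12).

For $F_*$, we use $z_*-\Delta\ge(p_1^2+\tau^2)/2z_*$ and $z_*-h\ge(p_2^2+\tau^2)/2z_*$. They give $|F_*|\le C\tau/z_*$.

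On the rays, $\mathrm{Re}\,R^2\le0$. The jump of $S$ is $2\tau R/(R^2-\tau^2)$ up to a sign, so its modulus is at most $2\min(|R|/\tau,\tau/|R|)$. Both $|z-\Delta|$ and $|z-h|$ are at least $u$, and one of them is at least $q/C$. Hence

$$|F_e|\le\frac{C\tau}{q}\int_0^\infty e^{-u}\min\Big(\frac{|R|}{\tau},\frac{\tau}{|R|}\Big)\frac{du}{u},\qquad |R|^2=u\sqrt{u^2+4q^2}.$$

The integral is at most 4, because $d\ln|R|/d\ln u\ge1/2$. For $q\ge1$, it is also at most $C\sqrt q/\tau$. Thus $|F_e|\le C\min(\tau/q,\,q^{-1/2})$, and Eq. (12) holds for $q\ge1$.

For $q\le1$, we use instead the circle $|z|=2$, on which $S=O(1/\tau)$, together with the pole $z_*$. Then $F$ and $F_0$ are both $O(1)$, which completes the proof of Eq. (12).

*(c) Integration.* Directly, $\int|F_0|^2dU=2\pi\tau^2|S_0|^2/|\sin\theta|$. This gives the first term of Eq. (9).

By Eq. (12), $\int|F-F_0|^2dU=O(\tau)$. The cross term is $O(\tau|S_0|\ln\tau)$, which is $o(\tau^2|S_0|^2+\tau)$. If $|\Delta|/\tau$ stays away from zero, $F_0$ dominates and we are done. By passing to subsequences, it remains to treat $\Delta/\tau\to0$.

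In that case $S_0\to0$. Put $U=\tau v$ and $c=|\cos\theta|$. For $v\neq 0$, $F_e$ tends to zero, and Eq. (12) justifies dominated convergence. The three remaining terms of Eq. (11) have relative phases of order $\tau$, each stationary at one value of $v$ at most. Their cross terms therefore vanish, and

$$
\frac1\tau\int|F-F_0|^2dU\to\int dv\left[\frac{c^2}{(1+c^2v^2)\sin^2\theta}+\frac1{(1+v^2)\sin^2\theta}+\frac{(1+v^2)^{-2}}{(\sqrt{1+v^2}-v\sin\theta)^2}\right].
$$

The first two terms give $\pi(1+c)/\sin^2\theta=\pi/(1-c)$. With $v=\tan\chi$, the third becomes

$$\int_{-\pi/2}^{\pi/2}\frac{\cos^4\chi\;d\chi}{(1-\sin\theta\sin\chi)^2}=\frac{3\pi}{2(1+c)^2}.$$

To obtain this value, integrate by parts and use $\int_{-\pi/2}^{\pi/2}\cos^2\chi\,d\chi/(1-\sin\theta\sin\chi)=\pi/(1+c)$. Equation (9) follows. ∎

***Resymmetrization of the whole beam.*** So far, only a small fraction of the probe is scattered. We now show that the same screening can govern all of it.

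We sample the ring with an even number $N$ of equally spaced beams, $\mathcal E=\sum_ja_je^{i\mathbf u_j\cdot\mathbf r}$. The $a_j$ are independent complex Gaussians of variance $1/N$, and beam $j=0$ points along the probe. For $N\to\infty$, this field converges in law to that of Eq. (1). Let $n_\pm$ be the averaged populations in small fixed neighbourhoods of $\pm\mathbf u_0$.

**Theorem 3.** *Fix $N$, $\Delta$ and $b=\lambda t/N$, and let $t\to\infty$. Up to an absolute constant times $(1+|\Delta|+|b|\ln N)/\sqrt N$,*

$$
n_-=1-n_+=\mathbb E\left[\frac{b^2\rho^2}{\Omega^2}\sin^2\Omega\right],\qquad \Omega=\sqrt{\Delta^2+b^2\rho^2}, \tag{13}
$$

*where $\rho^2$ is the product of two independent exponential variables of mean 1. The right-hand side tends to $1/2$ as $|b|\to\infty$. At $\Delta=0$, Eq. (13) reads*

$$
n_+-n_-=\frac1{1+b^2}\left(1-\frac{b\,\operatorname{arsinh}b}{\sqrt{1+b^2}}\right). \tag{14}
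$$

Equation (14) contains the full sequence. The incident peak decays and is overtaken by the backward peak at $|b|\simeq1.51$. The ratio $n_-/n_+$ reaches a maximum of about $1.16$ near $|b|=2.7$. The asymmetry then decays as $\ln|b|/b^2$, leaving two equal peaks. Throughout, the wave is a superposition of two extended plane waves, up to the stated error.

*Proof.* We write $\bar\jmath=j+N/2$ for the beam opposite to $j$.

*(a) Reduction to the ring.* By Eq. (2), $\mathbf u_j+\mathbf u_l-\mathbf u_m$ has unit length only if $l=m$, $m=j$ or $l=\bar\jmath$. In each case it is again one of the $N$ beam directions. We therefore take the trial field $\sum_jc_j(t)e^{i(\mathbf u_j+\omega\mathbf u_0)\cdot\mathbf r}$, with the $c_j$ evolving under the resonant terms only.

There are finitely many other terms, and their energy mismatches stay away from zero. We cancel them with the usual first-order correction, equal to minus each term divided by its mismatch. This correction is $O(\lambda)$ and leaves a residual $O(t^{-2})$, with constants polynomial in the $a_j$. The accumulated error vanishes as $t\to\infty$.

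For $l\ne j,\bar\jmath$, the resonant matrix element from $j$ to $l$ is $\lambda(a_la_j^*+a_{\bar\jmath}a_{\bar l}^*)$. For $l=\bar\jmath$, these two processes are the same and count only once. Introduce the vector $\tilde a_j=a_{\bar\jmath}^*$. Up to a multiple of the identity,

$$i\dot c=(\lambda K+G)\,c,\qquad K=aa^\dagger+\tilde a\tilde a^\dagger .$$

The matrix $G$ is block diagonal on the pairs $\{j,\bar\jmath\}$, with

$$G_{jj}=\omega\,\mathbf u_0\!\cdot\!\mathbf u_j-\lambda(|a_j|^2+|a_{\bar\jmath}|^2),\qquad G_{\bar\jmath j}=-\lambda\,a_{\bar\jmath}a_j^* .$$

*(b) Screening.* Each side mode is coupled to the probe about as strongly as the backward mode is. However, all side couplings belong to the rank-two matrix $K$, and they drop out as in Zeno dynamics [17].

Let $P$ project on the range of $K$, and let $\Xi$ project on the pair $\{0,\bar0\}$. Let $w(s)=e^{-isG}c(0)$, which stays in that pair. Since $K(1-P)=0$, the vector $(1-P)w$ solves the equation for $c$ with residual $(GP-PG)w$. Therefore

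$$\|c(t)-w(t)\|\le2\,(1+t\|G\|)\,\|P\Xi\| .$$

By cyclic symmetry, $\mathbb E P_{jj}\le2/N$, so that $\mathbb E\|P\Xi\|^2\le4/N$. Furthermore,

$$t\|G\|\le|\Delta|+3|b|N\max_j|a_j|^2,$$

and $N\max_j|a_j|^2$ has r.m.s. value $O(\ln N)$. The Cauchy–Schwarz inequality gives the stated error.

*(c) Averaging.* The vector $w$ performs a two-level oscillation with $\rho=N|a_0a_{\bar0}|$, which gives Eq. (13). The limit $1/2$ follows from the Riemann–Lebesgue lemma.

At $\Delta=0$, we use $\mathbb E\rho^{2m}=(m!)^2$ to write

$$n_+-n_-=\mathbb E\cos2b\rho=\sum_{m\ge0}(-4b^2)^m\Big/\binom{2m}{m}.$$

For $|b|<1$, this series sums to Eq. (14). The identity extends to all real $b$ by analyticity, because $\rho$ has an exponential tail. ∎

The result does not depend on the potential being quasi-periodic. Spread each beam over an arc of width $\eta$, so that the spectrum is continuous and the disorder is ergodic. The $a_j$ become slowly varying Gaussian fields. The same trial solution, built with their local values, acquires an extra residual $O(\eta)$ at fixed $N$ and $t$. Theorem 3 therefore also holds when $\eta\to0$ is taken first.

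***Comparison to experiments.*** We read the correlation length of Ref. [5] as the inverse ring radius, as its definition there indicates. The quoted momenta, from $k_0\sigma_R=0.78$ to $1.45$, then lie on both sides of the resonance. Their detunings $|\omega|\le0.45$ are smaller than all the nonzero disorder strengths listed, $0.83\le|\lambda|\le3.4$.

Those data are taken at strong disorder, with $t\simeq8.55$, in a crystal whose response is saturable and anisotropic. Our theorems do not cover these conditions, and we do not claim that the observed signal is due to the resonance alone. Nor do we exclude AL at longer lengths.

What the theorems show is that, for a ring-written disorder, the observed sequence is not sufficient evidence for AL. They also suggest a test. The effects found here require $k_0\sigma_R\simeq1$, whereas CBS and CFS are not tied to the ring radius. A measurement aimed at CFS should therefore be repeated well away from this value.

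***Conclusion.*** We have solved the resonant scattering of a plane wave in a weak non-diffracting speckle, to all orders in $\lambda t$. We found a screened scattering rate, frozen twin peaks, and an inversion followed by a resymmetrization, all in closed form and without localization. For a sampled ring, the entire beam follows this evolution. For the continuous ring, our result is limited to $t\sim1/|\lambda|$, where the scattered fraction is small. Its extension to $t\sim\lambda^{-2}$, and to the full photorefractive response, remains open.

**References**

[1] P.-E. Wolf and G. Maret, Phys. Rev. Lett. **55**, 2696 (1985); M. P. van Albada and A. Lagendijk, *ibid.* **55**, 2692 (1985); F. Jendrzejewski *et al.*, *ibid.* **109**, 195302 (2012).

[2] T. Karpiuk *et al.*, Phys. Rev. Lett. **109**, 190601 (2012).

[3] S. Ghosh *et al.*, Phys. Rev. A **90**, 063602 (2014); T. Micklitz, C. A. Müller and A. Altland, Phys. Rev. Lett. **112**, 110602 (2014).

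[4] J. Hébraud *et al.*, arXiv:2603.01707.

[5] J. Armijo and R. Allio, arXiv:1504.07340.

[6] M. Boguslawski, S. Brake, D. Leykam, A. S. Desyatnikov and C. Denz, Sci. Rep. **7**, 10439 (2017).

[7] R. C. Kuhn *et al.*, New J. Phys. **9**, 161 (2007).

[8] A. Signoles *et al.*, arXiv:1910.04148.

[9] N. Cherroret, arXiv:1805.01740.

[10] D. Kim and E. J. Heller, *Bragg scattering from a random potential*, arXiv:2109.08269.

[11] G. Labeyrie *et al.*, arXiv:1206.0845.

[12] A smooth potential bounded below by $-C(1+r^2)$ gives an operator that is essentially self-adjoint on $C_c^\infty$ (Faris–Lavine theorem). See M. Reed and B. Simon, *Methods of Modern Mathematical Physics II* (Academic Press, 1975), Sec. X.5.

[13] A. Zygmund, Studia Math. **50**, 189 (1974).

[14] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997).

[15] T. D. Lee, F. E. Low and D. Pines, Phys. Rev. **90**, 297 (1953).

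[16] K. O. Friedrichs, Commun. Pure Appl. Math. **1**, 361 (1948); L. D. Landau, Sov. Phys. JETP **5**, 101 (1957).

[17] P. Facchi and S. Pascazio, Phys. Rev. Lett. **89**, 080401 (2002).
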